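\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Exponential mixing for fractional MHD by compactness]{Exponential mixing for the fractional Magneto-Hydrodynamic equations with degenerate noise: a proof by compactness}
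\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Peng, Huang and Zheng on the two-dimensional fractional MHD equations with white noise in finitely many magnetic modes. The theorem asserts unique ergodicity, exponential mixing, a law of large numbers and a central limit theorem. Our main step is that the time-two Markov operator is compact on a weighted space of $C^1$ observables. For this the Malliavin matrix only has to be injective. No small-eigenvalue estimate, control construction or Harris-type theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Magneto-Hydrodynamic (MHD) equations couple the velocity $u$ of a conducting fluid to the magnetic field $b$ that it carries. For the deterministic theory see \cite{ST}, and \cite{Wu} for fractional dissipation. Ergodicity with noise in both equations was studied in \cite{BDP}.

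Peng, Huang and Zheng \cite{PHZ} treated a much more degenerate situation, in which only a few modes of $b$ are forced. Their system on $\mathbb T^2=(\R/2\pi\Z)^2$ is
\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\mathrm du+[u\cdot\nabla u+(-\Delta)^\alpha u]\dd t=[-\nabla p+b\cdot\nabla b]\dd t,\\
&\mathrm db+[u\cdot\nabla b+(-\Delta)^\beta b]\dd t=b\cdot\nabla u\dd t\\
&\qquad\qquad+\sum_{k\in Z_0}\frac{k^\perp}{|k|}
\big(-\alpha_k^0\cos(k\cdot x)\dd W^{k,0}+\alpha_k^1\sin(k\cdot x)\dd W^{k,1}\big),\\
&\nabla\cdot u=\nabla\cdot b=0.
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta>1$, $k^\perp=(-k_2,k_1)$, the set $Z_0\subset\Z^2\setminus\{0\}$ is finite, the constants $\alpha_k^m$ are nonzero, and $W$ is a standard Brownian motion of dimension $d=2|Z_0|$. Put $\cZ_0=Z_0\cup(-Z_0)$ and
\[
\cZ_n=\{k+\ell:\ k\in\cZ_{n-1},\ \ell\in\cZ_0,\ k^\perp\cdot\ell\ne0,\ |k|\ne|\ell|\},\qquad n\ge1.
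\]

\begin{hypothesis}\label{hyp}
$\bigcup_{n\ge0}\cZ_{2n}=\bigcup_{n\ge0}\cZ_{2n+1}=\Z^2\setminus\{0\}$.
\end{hypothesis}

An example given in \cite{PHZ} is $Z_0=\{(0,1),(1,1),(1,0),(1,2)\}$. We reprove the main result of that paper. Its precise form is Theorem \ref{main}.

\begin{thm}
Under Hypothesis \ref{hyp}, the system \eqref{mhd} has exactly one invariant probability measure. This measure attracts at an exponential rate, and time averages obey the law of large numbers and the central limit theorem.
\end{thm}

The proof in \cite{PHZ} follows Hairer and Mattingly \cite{HM06,HM08,HM11} and F\"oldes, Glatt-Holtz, Richards and Thomann \cite{FGRT}. It has three stages. A chain of Norris-type lemmas bounds the probability that the Malliavin matrix $\cM$ is small on a cone. An anticipating control is then built from a regularized inverse of $\cM$, and its Skorokhod integral is estimated through the second variation of the flow. The resulting gradient bound is finally inserted into a Harris-type theorem. For the last two stages \cite{PHZ} refers to the earlier papers.

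It is known that qualitative information on $\cM$ can suffice. Almost sure nondegeneracy for the Navier--Stokes equations goes back to Mattingly and Pardoux \cite{MP}. Kuksin, Nersesyan and Shirikyan \cite{KNS} derived mixing from a dense range condition when the noise is bounded. For white noise, the work closest to ours is the compact--dense mechanism of Lian, Liu and Lu \cite{LLL} and the spectral gap criterion of Liu and Lu \cite{LL}, both developed for other equations. Like us, they combine dense range of the Malliavin derivative with compactness in the dynamics. They use these to construct a finite rank anticipating shift of the Wiener path and control its law by a Gaussian change of variables. In \cite{LL} this yields a contracting coupling, to which a weak Harris argument is applied. Liu and Xiang \cite{LX} obtain gradient bounds from a weak observability inequality, also by constructing a control.

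The contribution of this paper is to remove these constructions. Let $\Phi_n$ be bounded in a weighted $C^1$ space and tend to zero pointwise, and let $U_1$ be the solution at time one. Integration by parts in \emph{deterministic} directions shows that every weak limit of the random vectors $\nabla\Phi_n(U_1)$ lies in the kernel of $\cM$. The limit is therefore zero, and it follows that the Markov operator $P_2$ is compact. Exponential mixing then amounts to the absence of mean-zero eigenfunctions with eigenvalue of modulus at least one. A martingale argument excludes them. Only first derivatives of the flow occur, and everything we quote is a textbook theorem. The argument gives no explicit value for the mixing rate, and none is given in \cite{PHZ}.

Several ingredients are borrowed. The brackets in Section \ref{s:lie} are those of \cite{PHZ}, written in complex notation. The weighted $C^1$ space and the form of the moment bounds come from \cite{HM06,HM08}. Proposition \ref{inj} follows the idea of \cite{MP}, used also in \cite{KNS,LLL}, with the roughness of $W$ at fixed times in place of its quadratic variation. The weak limit in Lemma \ref{key} is identified as in the usual proof that the Malliavin derivative is closable \cite[Section 1.2]{Nu}. Deducing mixing from the peripheral spectrum is classical \cite{ITM}, as is the martingale proof of the central limit theorem \cite{GL}.

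Section \ref{s:pre} fixes notation and states the theorem. Section \ref{s:mom} contains the estimates on the flow and Section \ref{s:lie} the brackets. In Section \ref{s:spec} we prove that $\cM$ is injective and $P_2$ is compact. Section \ref{s:proof} completes the proof.

\section{Preliminaries}\label{s:pre}

\subsection{Mathematical setting}
For $m\in\R$, let $H^m$ be the Sobolev space of pairs $X=(u,b)$ of real, mean-zero, divergence-free fields, with norm $\|X\|_m=\|(-\Delta)^{m/2}X\|_{L^2}$. Write $H=H^0$, $\|\cdot\|=\|\cdot\|_0$ and $H^\infty=\bigcap_mH^m$. Let $\Pi$ be the Leray projection. For $X=(u,b)$ and $Y=(\tilde u,\tilde b)$ set
\begin{gather*}
AX=\big((-\Delta)^\alpha u,(-\Delta)^\beta b\big),\qquad
B(X,Y)=\big(\Pi[u\cdot\nabla\tilde u-b\cdot\nabla\tilde b],\ \Pi[u\cdot\nabla\tilde b-b\cdot\nabla\tilde u]\big),\\
\tilde B(X,Y)=B(X,Y)+B(Y,X).
\end{gather*}
With $s=\min(\alpha,\beta)>1$, smooth fields satisfy
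\begin{equation}\label{basic}
\ip{B(X,Y)}{Y}=0,\qquad \|X\|\le\|X\|_1\le\|X\|_s\le\|A^{1/2}X\|.
\end{equation}
Let $q_1,\dots,q_d\in H^\infty$ be the coefficients of the Brownian motions in \eqref{mhd}; their velocity components vanish. Put $Qv=\sum_jv^jq_j$ for $v\in\R^d$, and $\cE_0=\sum_j\|q_j\|^2$. Then \eqref{mhd} reads
\[
\mathrm dU+\big(AU+B(U,U)\big)\dd t=Q\dd W,\qquad U_0=X\in H.
\]

We solve this equation path by path. Let $\Omega_T=\{w\in C([0,T];\R^d):w_0=0\}$, with the supremum norm and the Wiener measure. A solution driven by $w\in\Omega_T$ is a function $U\in C([0,T];H)$ such that
\begin{equation}\label{mild}
U_t=e^{-tA}X+Qw_t-\int_0^te^{-(t-r)A}\big(AQw_r+B(U_r,U_r)\big)\dd r .
\end{equation}
For $w=W$ this is the usual mild formulation, with the stochastic convolution integrated by parts. The linearization along $U$ is
\begin{equation}\label{lin}
y_t'+Ay_t+\tilde B(U_t,y_t)=g_t\quad(t>r),\qquad y_r=\xi,
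\end{equation}
also understood in the mild sense. Its solution for $g=0$ is denoted by $J_{r,t}\xi$. The Malliavin matrix at time one is given by
\[
\ip{\cM\phi}{\phi}=\sum_{j=1}^d\int_0^1\ip{\phi}{J_{t,1}q_j}^2\dd t,\qquad\phi\in H.
\]
A superscript, as in $U^X_t$ or $J^X_{r,t}$, records the initial condition. The derivative with respect to $w$ in the direction $h$ is written $\cD_h$. The filtration of $W$ is $(\cF_t)$.

\subsection{Main theorem}
Let $P_t\Phi(X)=\E\Phi(U^X_t)$. By Lemma \ref{flow} below and the independence of Brownian increments, $(P_t)$ is a Feller Markov semigroup. For $\eta>0$ and $a\in\{1,2\}$, let $\cO_{\eta,a}$ be the Banach space of $\Phi\in C^1(H)$ with
\[
\|\Phi\|_{\eta,a}=\sup_{X\in H}e^{-\eta\|X\|^a}\big(|\Phi(X)|+\|\nabla\Phi(X)\|\big)<\infty .
\]
The theorem in \cite{PHZ} is stated with $a=1$, while the estimates there use $a=2$. We prove both versions. Set $\eta^*=1/(32\cE_0)$.

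\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}. Then $(P_t)$ has a unique invariant probability measure $\mu_*$, and $\mu_*$ is ergodic for each $P_t$ with $t>0$. Let $a=1$ and $\eta>0$, or $a=2$ and $0<\eta\le\eta^*$. There are $C,\gamma>0$ such that the following hold for all $X\in H$ and $\Phi\in\cO_{\eta,a}$, with $m_\Phi=\int\Phi\dd\mu_*$.
\begin{itemize}
\item[(i)] (Mixing) For all $t\ge0$,
\[
|\E\Phi(U^X_t)-m_\Phi|\le C\exp(-\gamma t+\eta\|X\|^a)\,\|\Phi\|_{\eta,a}.
\]
\item[(ii)] (Law of large numbers) As $T\to\infty$, $\frac1T\int_0^T\Phi(U_t^X)\dd t\to m_\Phi$ in $L^2$, and hence in probability.
\item[(iii)] (Central limit theorem) The limit
\[
v_\Phi=\lim_{T\to\infty}\frac1T\,\E\Big(\int_0^T(\Phi(U^X_t)-m_\Phi)\dd t\Big)^2
\]
exists and does not depend on $X$, and $T^{-1/2}\int_0^T(\Phi(U^X_t)-m_\Phi)\dd t$ converges in law to $N(0,v_\Phi)$.
\end{itemize}
\end{thm}

\begin{remark}
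Two degenerate cases in the wording of \cite{PHZ} have to be read in the usual way. First, ergodicity concerns $t>0$, since $P_0$ is the identity. Second, (iii) gives convergence of the distribution functions at every point, except at $0$ when $v_\Phi=0$.

This exception is necessary. Take $0\ne\psi\in H^\infty$ with zero magnetic component, and let $\Phi(Y)=-\ip{AY+B(Y,Y)}{\psi}$. Then $\int_0^T\Phi(U_t^X)\dd t=\ip{U^X_T-X}{\psi}$. Since $\E\|U_T^X\|^2\le e^{-T}\|X\|^2+\cE_0$, we have $m_\Phi=v_\Phi=0$. For large $R$, the probability that the integral is negative is eventually close to $1$ if $X=R\psi$ and close to $0$ if $X=-R\psi$.
\end{remark}

From now on $\kappa$ is any number in $(0,2\eta^*]$, and
\[
V(X)=e^{\kappa\|X\|^2},\qquad \cX=\cO_{\kappa,2}.
\]
Constants $C$ may depend on $\kappa$, $\eta$ and the coefficients of \eqref{mhd}, but not on the initial condition.

\section{Pathwise and moment estimates on $U_t$ and $J_{r,t}$}\label{s:mom}

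The material of this section is standard and does not use Hypothesis \ref{hyp}. We include the proofs, which are short because $s>1$.

\begin{lemma}\label{flow}
Let $T>0$, $X\in H$ and $w\in\Omega_T$.
\begin{enumerate}
\item Equation \eqref{mild} has a unique solution. The function $\bar U=U-Qw$ belongs to $C^1((0,T];H^m)$ for every $m$, and
\begin{equation}\label{energy}
\frac{\mathrm d}{\mathrm dt}\|\bar U_t\|^2\le-2\|\bar U_t\|^2+C(|w_t|+|w_t|^2)(1+\|\bar U_t\|^2).
\end{equation}
\item For $\xi\in H$ and $g\in C([r,T];H)$, equation \eqref{lin} has the unique solution
\begin{equation}\label{duhamel}
y_t=J_{r,t}\xi+\int_r^tJ_{\tau,t}g_\tau\dd\tau .
\end{equation}
The vector $J_{r,t}\xi$ is continuous in $(r,t)$, and $J_{r,\cdot}\,\xi\in C^1((r,T];H^m)$ for every $m$.
\item The map $(X,w)\mapsto U_t$ is of class $C^1$ from $H\times\Omega_T$ to $H$. Its derivative in $X$ is $J_{0,t}$, and $\cD_hU_t=\int_0^tJ_{r,t}Qh'_r\dd r$ for $h\in\Omega_T\cap C^1$.
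\item For fixed $w\in\Omega_1$ and $R>0$, the set $\{(U_1^X,J^X_{0,1}\xi):\|X\|,\|\xi\|\le R\}$ is relatively compact in $H\times H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\eps<s-1$ and put $\theta=(1+\eps)/s<1$. Write $B$ in divergence form, and note that $|k|\le2|j||k-j|$ when $j$ and $k-j$ are nonzero lattice points. By the Cauchy--Schwarz inequality, for $m\ge0$,
\[
|\widehat{B(X,Y)}(k)|\le C|k|\sum_j|\hat X(j)||\hat Y(k-j)|\le C_m|k|^{1-m}\|X\|_m\|Y\|_m .
\]
Thus $B$ is bounded from $H^m\times H^m$ to $H^{m-2-\eps}$. Since $|k|^{2+2\eps}e^{-t|k|^{2s}}\le Ct^{-\theta}$, we get
\begin{equation}\label{bil}
\|e^{-tA}B(X,Y)\|_{m+\eps}\le C_mt^{-\theta}\|X\|_m\|Y\|_m .
\end{equation}

(1) As $t^{-\theta}$ is integrable at $0$, the contraction principle gives a unique local solution. Its existence time depends only on bounds for $\|X\|$ and $\sup|w|$. Restart \eqref{mild} at an arbitrary positive time. Then \eqref{bil} shows that continuity in $H^m$ for $t>0$ implies continuity in $H^{m+\eps}$ for $t>0$. So $U$ is continuous in every $H^m$ for $t>0$, and there
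\[
\bar U'=-A\bar U-B(U,\bar U)-\big(AQw+B(U,Qw)\big)
\]
holds classically. The last bracket has norm at most $C|w_t|(1+\|U_t\|)$. Pairing with $\bar U$ and using \eqref{basic} gives \eqref{energy}. By Gronwall's lemma, $\sup_{t\le T}\|U_t\|$ is bounded in terms of $\|X\|$, $\sup|w|$ and $T$. Hence the solution is global.

(2) Give $C([r,T];H)$ the norm $\sup_te^{-K(t-r)}\|y_t\|$. By \eqref{bil}, the operator
\[
(\mathcal Ty)_t=\int_r^te^{-(t-\tau)A}\tilde B(U_\tau,y_\tau)\dd\tau
\]
has norm at most $CK^{\theta-1}\sup_t\|U_t\|$. Choose $K$ so that this is at most $1/2$. The Neumann series for $(I+\mathcal T)^{-1}$ then converges uniformly in $r$. This gives existence, uniqueness, continuity in $(r,t)$, and the bound $\|J_{r,t}\|\le2e^{KT}$. By Fubini's theorem the right side of \eqref{duhamel} is a mild solution of \eqref{lin}, so it equals $y$. Smoothness follows as in (1).

(3) The difference of the two sides of \eqref{mild} is a continuous polynomial in $(U,X,w)$ with values in $C([0,T];H)$. Its derivative in $U$ is the invertible operator $I+\mathcal T$, with $r=0$. The implicit function theorem gives the $C^1$ dependence. Differentiating \eqref{mild} in $X$ gives \eqref{lin} with $g=0$. Differentiating in the direction $h$ gives \eqref{lin} with $\xi=0$ and $g=Qh'$.

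(4) By the bounds in (1) and (2), $U^X_t$ and $J^X_{0,t}\xi$ are bounded in $H$, uniformly for $t\le1$ and $\|X\|,\|\xi\|\le R$. Their mild equations and \eqref{bil} with $m=0$ then bound $U_1^X$ and $J_{0,1}^X\xi$ in $H^\eps$. This space embeds compactly in $H$.
\end{proof}

\begin{lemma}\label{mom}
For $0<\eta\le8\eta^*$ and $t\ge0$,
\begin{equation}\label{exp}
\E\exp\Big(\eta\|U^X_t\|^2+\frac\eta2\int_0^te^{r-t}\|A^{1/2}U^X_r\|^2\dd r\Big)\le2\exp(\eta e^{-t}\|X\|^2).
\end{equation}
In particular, $\sup_t\E V(U_t^X)^4\le2V(X)^4$. Moreover, $\Gamma^X_t=V(U_t^X)\sup_{r\le t}\|J^X_{r,t}\|$ satisfies $\Gamma^X_t\ge V(U^X_t)$ and
\begin{equation}\label{gamma}
\|\Gamma_t^X\|_{L^4(\PP)}\le C\exp(\kappa e^{-t}\|X\|^2),\qquad0\le t\le1.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula and \eqref{basic} give
\begin{equation}\label{ito}
\mathrm d\|U\|^2+2\|A^{1/2}U\|^2\dd t=\cE_0\dd t+2\ip{U}{Q\dd W}.
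\end{equation}
Fix $t$, let $I$ be the time integral in \eqref{exp}, and set $N_\tau=2\int_0^\tau e^{r-t}\ip{U_r}{Q\dd W_r}$. Then
\[
\|U_t\|^2+I\le e^{-t}\|X\|^2+\cE_0+N_t,\qquad\langle N\rangle_t\le4\cE_0I .
\]
Since $4\eta\cE_0\le1$, it follows that
\[
\eta\|U_t\|^2+\tfrac\eta2I\le\eta e^{-t}\|X\|^2+\tfrac14+\eta N_t-\tfrac{\eta^2}2\langle N\rangle_t .
\]
The exponential supermartingale has mean at most one, which proves \eqref{exp}.

Let $y_t=J_{r,t}\xi$ and $\delta>0$. By \eqref{basic} and Ladyzhenskaya's inequality $\|y\|_{L^4}^2\le C\|y\|\|y\|_1$,
\[
\tfrac12\tfrac{\mathrm d}{\mathrm dt}\|y\|^2+\|A^{1/2}y\|^2=-\ip{B(y,U)}{y}\le C\|U\|_1\|y\|\|y\|_1\le\delta\|U\|_1^2\|y\|^2+C_\delta\|y\|_1^2 .
\]
Because $s>1$, we have $C_\delta\|y\|_1^2\le\|A^{1/2}y\|^2+C'_\delta\|y\|^2$. Hence
\[
\|J_{r,t}\|\le\exp\Big(C'_\delta+\delta\int_0^t\|A^{1/2}U_\tau\|^2\dd\tau\Big),\qquad r\le t\le1 .
\]
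Take $\delta=\kappa/(2e)$ and apply \eqref{exp} with $\eta=4\kappa$ to obtain \eqref{gamma}.
\end{proof}

\begin{lemma}\label{bdd}
For $0\le t\le1$ and $\Phi\in\cX$ we have $P_t\Phi\in\cX$, with
\begin{gather}
\nabla P_t\Phi(X)=\E\big[(J^X_{0,t})^*\nabla\Phi(U^X_t)\big],\label{grad}\\
|P_t\Phi(X)|+\|\nabla P_t\Phi(X)\|\le C\exp(\kappa e^{-t}\|X\|^2)\|\Phi\|_\cX.\label{gain}
\end{gather}
\end{lemma}

\begin{proof}
For each $w$, the function $X\mapsto\Phi(U_t^X)$ is $C^1$. It and its gradient are bounded by $\Gamma_t^X\|\Phi\|_\cX$. By \eqref{gamma} both are uniformly integrable for $X$ in a ball, so their expectations are continuous in $X$. Integration along segments and Fubini's theorem give \eqref{grad}. The bound \eqref{gain} follows from \eqref{gamma}.
\end{proof}

The last lemma says that two solutions driven by the same noise return together to the origin.

\begin{lemma}\label{rec}
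For $X,Y\in H$, let $S_n=\|U^X_{2n}\|+\|U^Y_{2n}\|$. Then $\liminf_nS_n=0$ almost surely.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and $N\in\mathbb N$, and let $D=\{S_n\le\delta\text{ for some }n\ge N\}$. It suffices to show that $\PP(D)=1$.

If $\rho$ is small and $\sup_{[0,T]}|w|\le\rho$, then \eqref{energy} gives $\|\bar U_T\|^2\le e^{-T}\|U_0\|^2+C\rho$. Given $R$, choose $\rho$ and an even integer $T$ so that this forces $\|U_T\|\le\delta/2$ whenever $\|U_0\|\le R$. Then, for $n\ge N$,
\[
\PP(D\mid\cF_{2n})\ge\PP\Big(\sup_{[0,T]}|W|\le\rho\Big)>0\qquad\text{on }\{S_n\le R\}.
\]
By L\'evy's zero--one law the left side tends to $\mathbf 1_D$. So $D$ contains $\{\liminf S_n<R\}$ up to a null set, for every $R$. Finally, $\liminf S_n<\infty$ almost surely by \eqref{exp} and Fatou's lemma.
\end{proof}

\section{Details of Lie bracket computations}\label{s:lie}

Up to sign, $\tilde B(q,f)$ is the double Lie bracket of the drift with the constant fields $f$ and $q$. We compute it on complex Fourier modes, extending $\tilde B$ bilinearly. For $k\ne0$ put
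\[
e_k=k^\perp e^{ik\cdot x},\qquad\psi_k=(e_k,0),\qquad\sigma_k=(0,e_k).
\]
Since $\ell^\perp\cdot k=-k^\perp\cdot\ell$,
\begin{equation}\label{modes}
e_k\cdot\nabla e_\ell\pm e_\ell\cdot\nabla e_k=i(k^\perp\cdot\ell)\,(\ell\mp k)^\perp e^{i(k+\ell)\cdot x}.
\end{equation}
Below we assume $k+\ell\ne0$.

\subsection{Covering the velocity direction}
Take the upper sign in \eqref{modes} and project onto $(k+\ell)^\perp$. This gives
\begin{equation}\label{vel}
\tilde B(\sigma_\ell,\sigma_k)=-i(k^\perp\cdot\ell)\frac{|\ell|^2-|k|^2}{|k+\ell|^2}\,\psi_{k+\ell}.
\end{equation}

\subsection{Covering the magnetic direction}
With the lower sign, the right side of \eqref{modes} is already divergence free. Hence
\begin{equation}\label{mag}
\tilde B(\sigma_\ell,\psi_k)=i(k^\perp\cdot\ell)\,\sigma_{k+\ell}.
\end{equation}

\begin{lemma}\label{span}
Assume Hypothesis \ref{hyp}. Let $\cN\subset H^\infty$ be a linear space that contains every $q_j$ and is stable under every map $\tilde B(q_j,\cdot)$. Then $\cN$ is dense in $H$.
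\end{lemma}

\begin{proof}
The complex span of the $q_j$ equals that of the $\sigma_\ell$, $\ell\in\cZ_0$. Use \eqref{vel} and \eqref{mag} alternately. The conditions in the definition of $\cZ_n$ make their coefficients nonzero. By induction, the complexification of $\cN$ contains $\sigma_k$ for $k\in\cZ_{2n}$ and $\psi_k$ for $k\in\cZ_{2n+1}$. By Hypothesis \ref{hyp}, it contains all Fourier modes.
\end{proof}

\section{Spectral properties of $\cM$ and $P_t$}\label{s:spec}

Hypothesis \ref{hyp} is in force from here on. This section proves the following result.

\begin{thm}\label{compact}
The operator $P_2:\cX\to\cX$ is compact.
\end{thm}

\subsection{Injectivity of $\cM$}

\begin{proposition}\label{inj}
For almost every $w\in\Omega_1$, we have $\ip{\cM^X\phi}{\phi}>0$ for all $X\in H$ and all $\phi\in H\setminus\{0\}$.
\end{proposition}

\begin{proof}
Fix $t\in(0,1)$ and an open ball $O\subset\R^d$. The event that $\sqrt n\,(W_{t+1/n}-W_t)\in O$ for infinitely many $n$ has probability at least the standard Gaussian measure of $O$. By Blumenthal's zero--one law it has probability one. Taking countably many $t$ and $O$, we see that almost every $w$ has this property:
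\begin{equation}\label{rough}
\begin{gathered}
\text{for every rational $t\in(0,1)$, every point of $\R^d$}\\
\text{is a limit point of the sequence }\sqrt n\,(w_{t+1/n}-w_t).
\end{gathered}
\end{equation}
Fix such a $w$. The rest of the proof is deterministic.

Suppose that $\ip{\cM\phi}{\phi}=0$. Set $\rho_t=J_{t,1}^*\phi$ and
\[
\cN=\{f\in H^\infty:\ \ip{\rho_t}{f}=0\text{ for all }t\in(0,1]\}.
\]
Then $q_j\in\cN$ for all $j$, and $\phi=\rho_1$ is orthogonal to $\cN$. By Lemma \ref{span}, we get $\phi=0$ once we show that $\cN$ is stable under each $\tilde B(q_j,\cdot)$.

Let $y$ belong to $C^1((0,1];H^m)$ for all $m$, and define $g$ by \eqref{lin}. Formula \eqref{duhamel} gives $\ip{\phi}{y_1}=\ip{\rho_t}{y_t}+\int_t^1\ip{\rho_\tau}{g_\tau}\dd\tau$. Thus $\ip{\rho_t}{y_t}$ is $C^1$ on $(0,1]$, and
\begin{equation}\label{der}
\frac{\mathrm d}{\mathrm dt}\ip{\rho_t}{y_t}=\ip{\rho_t}{y_t'+Ay_t+\tilde B(U_t,y_t)}.
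\end{equation}
Apply this to a constant $y=f\in\cN$, and substitute $U=\bar U+Qw$. We obtain
\[
c_0(t)+c(t)\cdot w_t=0,\qquad0<t\le1,
\]
where $c=(c_1,\dots,c_d)$ and
\[
c_0(t)=\ip{\rho_t}{Af+\tilde B(\bar U_t,f)},\qquad c_j(t)=\ip{\rho_t}{\tilde B(q_j,f)}.
\]
By Lemma \ref{flow}(1), each of $c_0,\dots,c_d$ is again of the form covered by \eqref{der}, so each is $C^1$. For rational $t\in(0,1)$ and $t_n=t+1/n$ we therefore have
\[
c(t)\cdot(w_{t_n}-w_t)=c_0(t)-c_0(t_n)+\big(c(t)-c(t_n)\big)\cdot w_{t_n}=O(1/n).
\]
Multiply by $\sqrt n$. By \eqref{rough}, $\sqrt n\,(w_{t_n}-w_t)\to c(t)$ along a subsequence, so $|c(t)|^2=0$. By continuity $c$ vanishes on $(0,1]$. This says that $\tilde B(q_j,f)\in\cN$ for all $j$.
\end{proof}

\subsection{Convergence of gradients}
Let $h\in\Omega_1\cap C^1$ be deterministic, and put $I_h=\int_0^1h'_t\cdot\mathrm dW_t$. If $F\in C^1(\Omega_1)$ and $F,\cD_hF\in L^2(\PP)$, then
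\begin{equation}\label{ibp}
\E[\cD_hF]=\E[F\,I_h].
\end{equation}
To see this, normalize $\|h'\|_{L^2}=1$. Then $I_h$ is standard normal and independent of $W-I_hh$. Conditionally on the latter, \eqref{ibp} is Gaussian integration by parts on $\R$.

\begin{lemma}\label{key}
Let $(\Phi_n)$ be bounded in $\cX$ and tend to $0$ pointwise. For every relatively compact sequence $(X_n,\xi_n)$ in $H\times H$,
\[
|P_1\Phi_n(X_n)|+|\ip{\nabla P_1\Phi_n(X_n)}{\xi_n}|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Work on $\Omega_1$, and set
\[
F_n=\Phi_n(U_1^{X_n}),\qquad G_n=\nabla\Phi_n(U_1^{X_n}).
\]
Both sequences are bounded in $L^4$, by \eqref{gamma}. It is enough to prove the claim along a further subsequence of any given subsequence. So we may assume that $(X_n,\xi_n)\to(X,\xi)$, and that $G_n\rightharpoonup G$ weakly in $L^2(\Omega_1;H)$.

Let $h\in\Omega_1\cap C^1$. The $\Phi_n$ are uniformly Lipschitz on balls. Together with Lemma \ref{flow}(3), this gives, for every $w$,
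\begin{equation}\label{strong}
F_n\to0,\qquad J_{0,1}^{X_n}\xi_n\to J^X_{0,1}\xi,\qquad\cD_hU_1^{X_n}\to\cD_hU^X_1 .
\end{equation}
These three sequences are bounded in $L^4$ by \eqref{gamma}, so they also converge strongly in $L^2$.

Let $\Lambda$ be a real continuous linear functional on $\Omega_1$. Formula \eqref{ibp} for $F=e^{i\Lambda}F_n$ reads
\[
\E\big[e^{i\Lambda(W)}\ip{G_n}{\cD_hU_1^{X_n}}\big]=\E\big[e^{i\Lambda(W)}F_n\,(I_h-i\Lambda(h))\big].
\]
Letting $n\to\infty$ and using \eqref{strong}, we find $\E[e^{i\Lambda(W)}\ip{G}{\cD_hU^X_1}]=0$ for all $\Lambda$. A finite signed measure on $\Omega_1$ is determined by its Fourier transform. Hence, almost surely,
\[
0=\ip{G}{\cD_hU_1^X}=\int_0^1\ip{G}{J^X_{t,1}Qh'_t}\dd t .
\]
Let $h'$ run through a countable set of continuous functions that is dense in $L^2(0,1;\R^d)$. We conclude that $\ip{\cM^XG}{G}=0$ almost surely, so $G=0$ by Proposition \ref{inj}.

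Now \eqref{strong} and \eqref{grad} give $P_1\Phi_n(X_n)=\E F_n\to0$ and
\[
\ip{\nabla P_1\Phi_n(X_n)}{\xi_n}=\E\ip{G_n}{J^{X_n}_{0,1}\xi_n}\longrightarrow\E\ip{G}{J^X_{0,1}\xi}=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{compact}}
A second unit of time turns bounded sequences $(X_n,\xi_n)$ into relatively compact ones, to which Lemma \ref{key} applies.

\begin{proof}
Let $(\Phi_n)$ be bounded in $\cX$ and tend to $0$ pointwise. We claim that $\|P_2\Phi_n\|_\cX\to0$. Put $\Psi_n=P_1\Phi_n$; this sequence is bounded in $\cX$. If the claim fails, then along a subsequence there are $c>0$, points $X_n$ and unit vectors $\xi_n$ with
\begin{equation}\label{contra}
cV(X_n)\le|P_1\Psi_n(X_n)|+|\ip{\nabla P_1\Psi_n(X_n)}{\xi_n}| .
\end{equation}
By \eqref{gain} the right side is at most $CV(X_n)^{1/e}$, so $(X_n)$ is bounded. By \eqref{grad} the right side is also at most
\[
\E\Big[|\Psi_n(U_1^{X_n})|+|\ip{\nabla\Psi_n(U_1^{X_n})}{J_{0,1}^{X_n}\xi_n}|\Big].
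\]
For each fixed $w$, the sequence $(U_1^{X_n},J_{0,1}^{X_n}\xi_n)$ is relatively compact by Lemma \ref{flow}(4). So the integrand tends to $0$ for each $w$, by Lemma \ref{key}. It is bounded in $L^4$ by \eqref{gamma}, so its expectation tends to $0$. This contradicts \eqref{contra} and proves the claim.

Now let $(\Phi_n)$ be any bounded sequence in $\cX$. It is uniformly bounded and uniformly Lipschitz on balls, and $H$ is separable. By a diagonal argument we may assume that it converges pointwise. For any $n_j,n'_j\to\infty$, the claim applies to $\Phi_{n_j}-\Phi_{n'_j}$. Therefore $(P_2\Phi_n)$ is a Cauchy sequence in $\cX$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

We use two classical results.
\begin{itemize}
\item The Riesz--Schauder theorem: every nonzero point in the spectrum of a compact operator on a complex Banach space is an eigenvalue.
\item The martingale central limit theorem \cite[Corollary 3.1]{HH}, in the following special case. Let $(M_n)$ be a martingale with $M_0=0$ whose increments are bounded in $L^4$. If $\frac1n\sum_{j<n}\E[(M_{j+1}-M_j)^2\mid\cF_j]$ tends in probability to a constant $v\ge0$, then $M_n/\sqrt n$ converges in law to $N(0,v)$.
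\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
(a) \emph{Existence.} By \eqref{ito}, the solution started at $0$ satisfies
\[
\frac1T\int_0^T\E\|U^0_t\|_1^2\dd t\le\cE_0/2 .
\]
The time averages of its laws are therefore tight in $H$. By the Krylov--Bogoliubov theorem, a limit point $\mu_*$ is invariant. Since $P_tV(0)\le2$, we have $\int V\dd\mu_*\le2$. Thus $\cX_0=\{\Phi\in\cX:m_\Phi=0\}$ is a closed subspace of $\cX$, and every $P_t$ preserves it.

\smallskip
(b) \emph{Spectral gap.} Suppose that $P_2\Phi=\lambda\Phi$, where $|\lambda|\ge1$ and $\Phi$ lies in the complexification of $\cX_0$. Fix $X,Y\in H$ and let $\Delta_n=\Phi(U^X_{2n})-\Phi(U^Y_{2n})$. Then
\[
\E[\Delta_{n+1}\mid\cF_{2n}]=\lambda\Delta_n ,
\]
so $|\Delta_n|$ is a submartingale. It is bounded in $L^2$ by Lemma \ref{mom}, and hence converges almost surely and in $L^1$. The limit is $0$, by Lemma \ref{rec} and the continuity of $\Phi$ at the origin. Therefore
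\[
|\Phi(X)-\Phi(Y)|\le\lim_n\E|\Delta_n|=0 .
\]
So $\Phi$ is constant, and $m_\Phi=0$ forces $\Phi=0$.

By Theorem \ref{compact} and the Riesz--Schauder theorem, $P_2$ has spectral radius less than $1$ on $\cX_0$. By Lemma \ref{bdd}, the operators $P_t$, $t\le2$, are uniformly bounded on $\cX$. The spectral radius formula now gives $C,\gamma>0$ with
\begin{equation}\label{gap}
\|P_t\Phi-m_\Phi\|_\cX\le Ce^{-\gamma t}\|\Phi\|_\cX,\qquad\Phi\in\cX,\ t\ge0 .
\end{equation}
Taking $\kappa=\eta$ proves (i) for $a=2$.

\smallskip
(c) \emph{Uniqueness and ergodicity.} Fix $t>0$, and let $\mu$ be a probability measure invariant under $P_t$. For bounded $\Phi\in\cX$, \eqref{gap} and dominated convergence give $\int\Phi\dd\mu=\int P_{nt}\Phi\dd\mu\to m_\Phi$. The choices $\Phi=\cos\ip\cdot\xi$ and $\Phi=\sin\ip\cdot\xi$ show that $\mu=\mu_*$.

If $P_t\mathbf 1_D=\mathbf 1_D$ holds $\mu_*$-almost everywhere and $\mu_*(D)>0$, then $\mu_*(\,\cdot\mid D)$ is invariant under $P_t$. It thus equals $\mu_*$, so $\mu_*(D)=1$. This is ergodicity.

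\smallskip
(d) \emph{Mixing for $a=1$.} Take $\kappa=\eta^*$, and let $\eta>0$ and $\|\Phi\|_{\eta,1}\le1$. Then $\|\Phi\|_\cX\le C$ and $|m_\Phi|\le C$. Put $\tau=2\log(1+\|X\|)$, so that
\begin{equation}\label{tau}
P_\tau V(X)\le2e^\kappa,\qquad\gamma\tau\le C+\eta(1-e^{-1/2})\|X\| .
\end{equation}
For $t\ge\tau$, apply $P_\tau$ to the inequality $|P_{t-\tau}\Phi-m_\Phi|\le Ce^{-\gamma(t-\tau)}V$. By \eqref{tau} this gives (i).

For $t\le\tau$, let $R=(\|U^X_t\|^2-e^{-t}\|X\|^2)^+$. Then $\E e^{\kappa R}\le3$ by \eqref{exp}, and
\[
\eta\|U^X_t\|\le\eta e^{-t/2}\|X\|+\eta\sqrt R\le\eta e^{-t/2}\|X\|+\kappa R+\frac{\eta^2}{4\kappa}.
\]
Hence $|P_t\Phi(X)-m_\Phi|\le C\exp(\eta e^{-t/2}\|X\|)$. This gives (i) directly if $t\le1$. If $1\le t\le\tau$, it gives (i) because $\eta e^{-t/2}\|X\|\le C-\gamma t+\eta\|X\|$ by \eqref{tau}.

\smallskip
(e) \emph{Law of large numbers.} Let $\Phi\in\cX_0$, with any $\kappa\le2\eta^*$. For $r\le t$, the Markov property, \eqref{gap} and Lemma \ref{mom} give
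\[
\big|\E[\Phi(U^X_r)\Phi(U^X_t)]\big|=\big|\E[(\Phi\,P_{t-r}\Phi)(U^X_r)]\big|\le Ce^{-\gamma(t-r)}V(X)^2\|\Phi\|_\cX^2 .
\]
So both $\frac1T\int_0^T\Phi(U^X_t)\dd t$ and $\frac1n\sum_{j<n}\Phi(U^X_j)$ tend to $0$ in $L^2$. Every space in the theorem is contained in $\cO_{\eta^*,2}$, so (ii) follows.

\smallskip
(f) \emph{Central limit theorem.} Take $\kappa=\eta^*$. We may assume that $\Phi\in\cX_0$. By \eqref{gap}, the function $\chi=\int_0^\infty P_t\Phi\dd t$ belongs to $\cX$. It satisfies $\chi=P_t\chi+\int_0^tP_r\Phi\dd r$, so
\[
M_t^X=\chi(U^X_t)-\chi(X)+\int_0^t\Phi(U^X_r)\dd r
\]
is a martingale. Its unit increments are bounded in $L^4$ by Lemma \ref{mom}. By the Markov property,
\[
\E[(M^X_{j+1}-M^X_j)^2\mid\cF_j]=g(U^X_j),\qquad\text{where }g(Y)=\E(M_1^Y)^2 .
\]
To compute $g$, write
\[
\Big(\chi(U_1)+\int_0^1\Phi(U_r)\dd r\Big)^2=\chi(U_1)^2+2\int_0^1\Phi(U_r)\Big(\chi(U_1)+\int_r^1\Phi(U_t)\dd t\Big)\dd r .
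\]
The last bracket has conditional expectation $\chi(U_r)$ given $\cF_r$. Therefore
\[
g=P_1(\chi^2)-\chi^2+2\int_0^1P_r(\Phi\chi)\dd r .
\]
The products $\chi^2$ and $\Phi\chi$ lie in $\cO_{2\eta^*,2}$. By Lemma \ref{bdd} with $\kappa=2\eta^*$, so does $g$. Step (e), applied to $g-m_g$, gives $\frac1n\sum_{j<n}g(U^X_j)\to m_g$ in $L^2$. Consequently $\E(M^X_n)^2/n\to m_g$, and $M^X_n/\sqrt n$ converges in law to $N(0,m_g)$.

Finally, $\int_0^T\Phi(U^X_t)\dd t-M^X_{\lfloor T\rfloor}$ is bounded in $L^2$ uniformly in $T$, by Lemma \ref{mom}. This proves (iii), with $v_\Phi=m_g$.
\end{proof}

\end{document}
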